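\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3.5cm,right=3.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\WH}{\mathsf{WH}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scQ}{\mathscr{Q}}
\newcommand{\luk}{\L ukasiewicz}

\begin{document}
\title{The polyhedral duality for Wajsberg hoops via Euclid's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

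\begin{abstract}
We give a short proof, starting from the arithmetic of hoops, of Ugolini's
duality between finitely presented Wajsberg hoops and pointed rational
polyhedra. The main step is a unique factorization lemma for totally ordered
Wajsberg hoops, obtained by running Euclid's algorithm inside the hoop. No
result on MV-algebras or ordered groups is used, and neither the completeness
theorem nor McNaughton's theorem is assumed.
\end{abstract}
\maketitle

\section{Introduction}
Wajsberg hoops are the residuated structures that model \luk\ logic once the
constant for falsity is removed. Like their bounded relatives, MV-algebras,
they can be studied through piecewise linear geometry. Aglian\`o and Panti
\cite{AP} described the free ones as algebras of McNaughton functions. Ugolini
\cite[Theorem 4.4]{U} then proved that the finitely presented ones form a
category dual to that of rational polyhedra containing the vertex
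$\uno=(1,\dots,1)$ of a unit cube, with the $\Z$-maps that preserve this
vertex. Her results on projectivity, unification and admissibility are built on
this theorem.

The proof in \cite{U} identifies finitely presented Wajsberg hoops with a
non-full subcategory of MV-algebras, to which it applies the duality of Marra
and Spada \cite{MS}. The first step can also be approached through the
MV-closure of \cite{ACV}, which makes Wajsberg hoops equivalent to MV-algebras
over the two-element algebra (see \cite{MMP}). Alternatively, as remarked in
\cite{U}, the arguments of \cite{MS} can be adapted to hoops. On each of these
routes, most of the work is done by three theorems, or by their versions for
hoops: Chang's completeness theorem \cite{Ch}, the Hay--W\'ojcicki theorem that
a principal filter of a free algebra is determined by its one-set (see
\cite{CDM}), and McNaughton's theorem \cite{Mc}.

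The first two follow from a single fact, due to Blok and Ferreirim \cite{BF}:
finite parts of subdirectly irreducible Wajsberg hoops embed into $[0,1]$. The
most elementary proof of such a statement that we know is the one of Botur and
Paseka for MV-chains \cite{BP}. It represents the chain as an interval in an
ordered group, by Chang's construction, and then solves a system of linear
inequalities by Farkas' lemma. For hoops one must also deal with chains that
have no least element.

In this note we replace both the group and the linear system by one
minimal-counterexample argument, which treats bounded and unbounded chains
alike. We write finitely many elements of a chain as products of as few factors
as possible. The factorizations are then unique, because Euclid's algorithm
would turn any relation into a shorter list of factors (Lemma~\ref{lem:uf}).
Counting factors gives the embedding into $[0,1]$.

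For totally ordered abelian groups, the corresponding lemma is Elliott's
ultrasimplicial property \cite{El}, which is related to the Perron transforms
of valuation theory (see \cite{MN}). The quantity that decreases in our descent
is the one used by Zeillinger for Hironaka's game \cite{Ze}, and related moves
on triangulations appear in Panti's completeness proof \cite{Pa}. Our
contribution is the observation that the descent works in the hoop itself, so
that no group has to be constructed.

This is done in Section~\ref{sec:fact}. Section~\ref{sec:terms} proves the form
of McNaughton's theorem that we need, by a short combination of known ideas
which are credited there. The duality follows in Section~\ref{sec:dual}. The
only facts taken without proof are the textbook ones recalled in the next
section.

\section{Preliminaries}
A \emph{Wajsberg hoop} $\alg A=(A,\cdot,\to,1)$ is a commutative monoid with a
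further binary operation satisfying
\begin{gather*}
x\to x=1,\qquad x(x\to y)=y(y\to x),\qquad xy\to z=x\to(y\to z),\\
(x\to y)\to y=(y\to x)\to x.
\end{gather*}
We write $\WH$ for this variety. The \emph{standard} Wajsberg hoop is $[0,1]$,
with product $a\odot b=\max(0,a+b-1)$ and $a\to b=\min(1,1-a+b)$.

We use the basic arithmetic of these algebras freely (see \cite{BF}). The
relation $a\le b$ defined by $a\to b=1$ is a lattice order with top $1$, and
\[
ab\le c\iff b\le a\to c,\qquad a\land b=a(a\to b),\qquad
a\lor b=(a\to b)\to b.
\]
As $\land$ and $\lor$ are given by terms, adding them to the signature changes
nothing below. The product distributes over joins, and $\to$ is antitone in its
first argument and monotone in its second. Moreover $1\to a=a$,
$ab\le b\le a\to b$, and
\begin{equation}\label{eq:basic}
c\le a\quad\Longrightarrow\quad a(a\to c)=c\ \text{ and }\ (a\to c)\to c=a.
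\end{equation}
The congruence lattice is isomorphic to the lattice of \emph{filters}, the
upward closed submonoids. By Birkhoff's theorem, any two distinct elements of
an algebra remain distinct in some subdirectly irreducible quotient. We include
a proof of the following well-known fact.

\begin{lemma}\label{lem:chain}
A subdirectly irreducible Wajsberg hoop is totally ordered.
\end{lemma}
\begin{proof}
Given $a,b$, put $c=a\land b$, $u=a\to c$ and $v=b\to c$. By \eqref{eq:basic},
$(u\lor v)\to c$ is below both $u\to c=a$ and $v\to c=b$, hence below $c$. So
$u\lor v=((u\lor v)\to c)\to c=1$, and $1=(u\lor v)^{2k}\le u^k\lor v^k$ for
all $k$. The filters generated by $u$ and by $v$ therefore meet in $\{1\}$, and
one of them must be trivial. Thus $a\le b$ or $b\le a$.
\end{proof}

On the geometric side, an \emph{integer affine function} has the form
$c_0+c_1x_1+\dots+c_nx_n$ with all $c_i\in\Z$. A \emph{McNaughton function} is
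a continuous $f:[0,1]^n\to[0,1]$ for which there is a finite set of integer
affine functions, its \emph{pieces}, such that at each point $f$ agrees with
one of them. A \emph{$\Z$-map} $[0,1]^n\to[0,1]^m$ is an $m$-tuple of
McNaughton functions. Such maps are clearly closed under composition.

A \emph{rational polyhedron} is a finite union of rational polytopes. We use
the equivalence of the two usual definitions of a rational polytope (see
\cite{Sch}): as the convex hull of finitely many rational points, and as a
bounded set defined by finitely many inequalities $\ell\ge0$ with $\ell$
integer affine.

\begin{definition}[\cite{U}]
A rational polyhedron $\scP\subseteq[0,1]^n$ is \emph{pointed} if
$\uno\in\scP$. A \emph{pointed $\Z$-map} between pointed rational polyhedra is
a function that sends $\uno$ to $\uno$ and is the restriction of a $\Z$-map
between the ambient cubes. The resulting category is denoted by
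$\mathsf P^+_\Z$.
\end{definition}

\section{Factorization in totally ordered hoops}\label{sec:fact}
The product of a Wajsberg hoop $\alg A$ need not be cancellative. In $[0,1]$
this is caused by the truncation at $0$, and we begin by discarding the
truncated products. Add to $A$ a new element $\bot$, and for $a,b\in A$ put
\[
a*b=\begin{cases}ab&\text{if }a\to ab=b,\\ \bot&\text{otherwise.}\end{cases}
\]
Let $\bot$ be absorbing for $*$. In $[0,1]$, the first case occurs exactly when
$a+b\ge1$. By \eqref{eq:basic}, for all $a,b,c\in A$,
\begin{equation}\label{eq:star}
a*b=c\quad\iff\quad c\le a\ \text{ and }\ a\to c=b.
\end{equation}

\begin{lemma}
$(A\cup\{\bot\},*,1)$ is a commutative monoid.
\end{lemma}
\begin{proof}
Clearly $1*b=b$. If $a*b=c\in A$, then $c\le b$ and $b\to c=(a\to c)\to c=a$,
so $b*a=c$. By symmetry, $*$ is commutative.

Suppose $(a*b)*c=d\in A$, and let $u=a\to d$. Since $d\le ab\le a$, we have
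$a*u=d$ and $u\le a\to ab=b$. Also $b\to u=ab\to d=c$, so $b*c=u$ and
$a*(b*c)=d$. If instead we know that $a*(b*c)\in A$, we write it as $(c*b)*a$
and apply the same argument. In the remaining case both products are $\bot$.
\end{proof}

For $\e=(e_1,\dots,e_k)\in A^k$ and $p\in\N^k$, where $0\in\N$, we write $\e^p$
for the monomial $e_1^{p_1}*\dots*e_k^{p_k}$, with the powers also computed in
this monoid. We say that $\e$ \emph{spans} a set $X\subseteq A$ if every
element of $X$ is such a monomial.

\begin{lemma}[Unique factorization]\label{lem:uf}
Every finite subset $X$ of a totally ordered Wajsberg hoop is spanned by a
tuple $\e$ such that $\e^p=\e^q\ne\bot$ implies $p=q$.
\end{lemma}
\begin{proof}
A list of the elements of $X$ spans $X$. Let $k$ be the least length of a
spanning tuple. No spanning $k$-tuple has an entry $1$, since such an entry
could be deleted. Call $(\e,p,q)$ a \emph{relation} if $\e$ is a spanning
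$k$-tuple, $p\ne q$ and $\e^p=\e^q\neq\bot$. We show that there are no
relations.

In a relation, the vector $d=p-q$ has entries of both signs. Indeed, if for
instance $d\in\N^k$, then $\e^q*\e^d=\e^q$, so $\e^d=1$ by \eqref{eq:star}.
This forces $e_i=1$ whenever $d_i>0$.

Suppose that a relation exists. Choose one for which $\max d-\min d$ is least
and, subject to this, as few entries of $d$ as possible equal $\max d$ or
$\min d$. Let
\[
d_i=\max d>0>\min d=d_j.
\]
Exchanging $p$ with $q$ and $i$ with $j$ if necessary, we may assume
$e_i\le e_j$. Then $e_i=e_j*(e_j\to e_i)$ by \eqref{eq:star}. Let $\bar\e$ be
$\e$ with its $i$th entry replaced by $e_j\to e_i$. For every $r\in\N^k$ we
have $\e^r=\bar\e^{\,\bar r}$, where $\bar r$ is $r$ with its $j$th entry
replaced by $r_j+r_i$. Hence $(\bar\e,\bar p,\bar q)$ is again a relation. Its
vector $\bar p-\bar q$ differs from $d$ only in the $j$th entry, which is now
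$d_j+d_i$ and lies strictly between $\min d$ and $\max d$. So the maximum is
unchanged, and the minimum has either increased or is attained once less. This
contradicts our choice.
\end{proof}

Uniqueness lets us count factors. After rescaling, the count takes the place of
the solution supplied by Farkas' lemma in \cite{BP}.

\begin{proposition}\label{prop:embed}
Let $S$ be a finite subset of a totally ordered Wajsberg hoop, with $1\in S$.
There is an injective map $h:S\to[0,1]$ such that $h(1)=1$ and, for $a,b\in S$,
\[
h(a\to b)=h(a)\to h(b)\ \text{ if }a\to b\in S,\qquad
h(ab)=h(a)\odot h(b)\ \text{ if }ab\in S.
\]
\end{proposition}
\begin{proof}
Let $z=\min S$. We may assume $z<1$. Put $S'=\{a\to b:a,b\in S\}$ and
$X=\{a\to b:a,b\in S'\}$, so that $S\subseteq S'\subseteq X$ and $z=\min S'$.
Take $\e$ as in Lemma~\ref{lem:uf}, and for $a=\e^p\in X$ define
$\deg a=\sum_i p_i$. Thus $\deg a=0$ exactly when $a=1$. If $b\le a$ in $S'$,
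then $b=a*(a\to b)$, and uniqueness gives
\begin{equation}\label{eq:deg}
\deg b=\deg a+\deg(a\to b).
\end{equation}
It follows that
\[
h(a)=1-\frac{\deg a}{\deg z}
\]
defines a strictly increasing map $S'\to[0,1]$, with $h(z)=0$ and $h(1)=1$. For
$a,b\in S$ we have $h(a\to b)=h(a)\to h(b)$: both sides are $1$ if $a\le b$,
and otherwise this is \eqref{eq:deg}.

Now let $a$, $b$ and $c=ab$ lie in $S$, and put $b'=a\to c\in S'$. Then
$b'\ge b$, so by \eqref{eq:deg}
\[
h(c)=h(a)+h(b')-1\ge h(a)+h(b)-1.
\]
This yields $h(c)=h(a)\odot h(b)$ provided that $b'=b$ or $c=z$. To see that
one of these holds, let $u=b'\to b$ and $v=c\to z$. By \eqref{eq:basic},
$cu=ab'(b'\to b)=ab=c$. Hence $u\to v=cu\to z=v$, and
$u\lor v=(u\to v)\to v=1$. Since the order is total, $u=1$ or $v=1$, that is,
$b'=b$ or $c=z$.
\end{proof}

\begin{corollary}\label{cor:complete}
A quasiequation $t\approx1\Rightarrow r\approx s$ holds in $\WH$ if and only if
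it holds in $[0,1]$.
\end{corollary}
\begin{proof}
Suppose it fails in some Wajsberg hoop under some assignment. Passing to a
subdirectly irreducible quotient that separates the values of $r$ and $s$, we
may assume that the hoop is totally ordered (Lemma~\ref{lem:chain}). Let $S$
consist of $1$ and the values of all subterms of $t,r,s$. Compose the
assignment with the map $h$ of Proposition~\ref{prop:embed}. By induction, the
new value of each subterm is the image under $h$ of its old value. Since $h$ is
injective and $h(1)=1$, the quasiequation fails in $[0,1]$. The converse holds
because $[0,1]\in\WH$.
\end{proof}

\section{Term functions and their one-sets}\label{sec:terms}
A term $t(x_1,\dots,x_n)$ defines a \emph{term function} $[0,1]^n\to[0,1]$,
also denoted by $t$. Its \emph{one-set} is $O_t=\{\x\in[0,1]^n:t(\x)=1\}$. To
describe these functions and sets we use the max--min representation of
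piecewise linear functions (see Ovchinnikov \cite{Ov}), which reduces to a
statement in one variable.

\begin{lemma}\label{lem:maxmin}
Every McNaughton function $f$ has the form $\max_i\min_j\ell_{ij}$ for finitely
many integer affine functions $\ell_{ij}$.
\end{lemma}
\begin{proof}
We claim that for all points $\x,\y$ of the cube some piece $\ell$ satisfies
$\ell(\x)\ge f(\x)$ and $\ell(\y)\le f(\y)$. Restrict $f$ and its pieces to the
segment from $\x$ to $\y$, parametrized by $[0,1]$. Subtracting the same real
affine function from all of them, we may assume $f(0)=f(1)=0$. The finitely
many points where distinct restricted pieces meet divide $[0,1]$ into
nondegenerate closed intervals. On each of them, by continuity, $f$ equals a
single piece. Let $[\alpha,\beta]$ be the first interval with $f(\beta)\le0$,
and let $\ell$ be its piece. Then $\ell(\alpha)\ge0\ge\ell(\beta)$, so $\ell$
is nonincreasing and $\ell(0)\ge0\ge\ell(1)$. This proves the claim.

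Let $f_\x$ be the minimum of the pieces $\ell$ with $\ell(\x)\ge f(\x)$. Then
$f_\x(\x)=f(\x)$, and $f_\x\le f$ on the cube by the claim. So $f$ is the
maximum of the functions $f_\x$, of which there are finitely many.
\end{proof}

The next statement is the version of McNaughton's theorem found by Aglian\`o
and Panti \cite{AP}. In its proof, the splitting of $K$ into term functions and
their negations is the device of \cite[Lemma 3.3]{U} (see also \cite{AB,ACV}).
The induction on affine functions is the classical one of \cite{Mc,RR} and
\cite[Lemma 3.1.9]{CDM}. We write $\neg a=1-a$ and $a^\#=\min(1,\max(0,a))$.

\begin{proposition}\label{prop:terms}
The term functions are exactly the McNaughton functions $f$ with $f(\uno)=1$.
\end{proposition}
\begin{proof}
Term functions have these properties, by induction on terms. For the converse,
let $K$ consist of the $n$-ary term functions and their negations. The
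identities
\[
a\odot\neg b=\neg(a\to b),\qquad
\neg a\odot\neg b=\neg\bigl((a\to(a\odot b))\to b\bigr)
\]
hold in $[0,1]$, the second because $a\to(a\odot b)=\max(1-a,b)$. So $K$ is
closed under $\odot$ as well as $\neg$, and hence under $\to$, $\min$ and
$\max$.

For real $a$ and for $b\in[0,1]$ we have
\[
(a+b)^\#=\neg(a^\#)\to\bigl((a+1)^\#\odot b\bigr),
\]
since both sides equal $\min(1,a+b)$ if $a\ge0$, and $\max(0,a+b)$ if $a\le0$.
Thus, if $\ell^\#$, $(\ell+1)^\#$ and $g$ belong to $K$, so does $(\ell+g)^\#$.
Every integer affine function $\ell$ is an integer constant plus finitely many
summands of the form $x_i$ or $1-x_i$. These summands belong to $K$, as do $0$
and $1$. Induction on the number of summands, for all constants at once, gives
$\ell^\#\in K$.

By Lemma~\ref{lem:maxmin}, every McNaughton function
$f=f^\#=\max_i\min_j\ell_{ij}^\#$ now belongs to $K$. Negations of term
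functions vanish at $\uno$, so if $f(\uno)=1$ then $f$ is a term function.
\end{proof}

\begin{corollary}\label{cor:onesets}
The pointed rational polyhedra are exactly the sets $O_t$.
\end{corollary}
\begin{proof}
Writing each inequality $\ell\ge0$ as $\ell+1\ge1$, we see that the rational
polyhedra in $[0,1]^n$ are the subsets defined by a condition
$\max_i\min_j\ell_{ij}^\#=1$, with the $\ell_{ij}$ integer affine. By
Lemma~\ref{lem:maxmin}, these are the sets $f^{-1}(1)$ with $f$ a McNaughton
function. By Proposition~\ref{prop:terms}, such a set contains $\uno$ exactly
when $f$ is a term function.
\end{proof}

\section{The duality}\label{sec:dual}
Let $\WH_{\mathsf{fp}}$ be the category of finitely presented Wajsberg hoops
and all homomorphisms between them. We consider the same functor as in
\cite{U}. For a pointed rational polyhedron $\scP\subseteq[0,1]^n$, the hoop
$\W(\scP)$ consists of the restrictions to $\scP$ of the McNaughton functions
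with value $1$ at $\uno$, under the pointwise operations. By
Proposition~\ref{prop:terms}, these are the restrictions of the term functions.
A pointed $\Z$-map $\zeta:\scP\to\scQ$ induces the homomorphism
\[
\W(\zeta):\W(\scQ)\to\W(\scP),\qquad f\mapsto f\circ\zeta,
\]
and this makes $\W$ a contravariant functor.

\begin{theorem}[Ugolini's duality]
The functor $\W$ is a dual equivalence between $\mathsf P^+_\Z$ and
$\WH_{\mathsf{fp}}$.
\end{theorem}
\begin{proof}
\emph{Objects.} Finitely many relations $r_i\approx s_i$ are equivalent to the
single relation $\bigwedge_i\bigl((r_i\to s_i)\land(s_i\to r_i)\bigr)\approx1$.
So it suffices to consider presentations
$\langle x_1,\dots,x_n\mid t\approx1\rangle$. Two terms $r,s$ name the same
element of the hoop so presented exactly when
$t\approx1\Rightarrow r\approx s$ holds in $\WH$. By
Corollary~\ref{cor:complete}, this means that $r$ and $s$ agree on $O_t$. Hence
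$r\mapsto r|_{O_t}$ induces an isomorphism
\[
\langle x_1,\dots,x_n\mid t\approx1\rangle\cong\W(O_t).
\]
By Corollary~\ref{cor:onesets}, every $\W(\scP)$ is therefore finitely
presented, and every finitely presented Wajsberg hoop is isomorphic to some
$\W(\scP)$.

\emph{Morphisms.} Let $\varphi:\W(\scQ)\to\W(\scP)$ be a homomorphism, where
$\scQ=O_t\subseteq[0,1]^m$, and let $\pi_1,\dots,\pi_m\in\W(\scQ)$ be the
coordinate functions. The only map that can satisfy $\W(\zeta)=\varphi$ is
\[
\zeta=(\varphi(\pi_1),\dots,\varphi(\pi_m)):\scP\to[0,1]^m.
\]
Its components lie in $\W(\scP)$, so it is the restriction of a $\Z$-map and
sends $\uno$ to $\uno$. For every $m$-ary term $s$,
\[
\varphi(s|_\scQ)=\varphi(s(\pi_1,\dots,\pi_m))
=s(\varphi(\pi_1),\dots,\varphi(\pi_m))=s\circ\zeta.
\]
Taking $s=t$ gives $t\circ\zeta=\varphi(1)=1$, that is,
$\zeta(\scP)\subseteq\scQ$. The same equation for arbitrary $s$ then says that
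$\varphi=\W(\zeta)$. Thus $\W$ is full, faithful and essentially surjective.
\end{proof}

\section{Conclusions}
Euclid's algorithm provides what the duality needs from the completeness
theorem and from the description of principal filters. Once it is available,
the passage through MV-algebras can be omitted, and the remaining geometry is
the study of a piecewise linear function along a segment.

The argument also applies when the signature has a constant $0$ for the least
element. One puts $0$ into $S$ in Proposition~\ref{prop:embed}, which gives
$h(0)=0$, and the set $K$ of Proposition~\ref{prop:terms} becomes the set of
all term functions. Dropping the conditions at $\uno$, one obtains the
Marra--Spada duality for rational polyhedra in unit cubes.

\end{document}
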